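\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hilb}{\mathrm{Hilb}}

\begin{document}
\title[The growth of Euler characteristics]{The growth of the Euler characteristics of generalized Kummer schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generating series of $d$-dimensional partitions has a zero in the unit disc when $d=4$ and when $d$ is large. In particular, solid partitions admit no product formula with subexponential exponents. In these dimensions the Euler characteristics of generalized Kummer schemes grow exponentially and change sign infinitely often.
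\end{abstract}

\maketitle

\section{Introduction}
All varieties are complex. Let $X=A\times Y$, where $A$ is an abelian variety of dimension $g\geq 1$ and $Y$ is smooth and quasi-projective, and put $d=\dim X$. The \textit{generalized Kummer scheme} $K_n(X)$ is the fiber over the origin of the summation map $\Hilb^n(X)\to A$.

A $d$-dimensional partition of $k$ is a downward closed subset of $\mathbb{N}^d$ with $k$ elements. Let $P_d(k)$ be their number. Define $Z_d$, $\omega_d(n)$ and $c_d(n)$ by
\[
Z_d(t)=\sum_{k\geq 0}P_d(k)t^k=\prod_{n\geq 1}(1-t^n)^{-\omega_d(n)}
=\exp\Big(\sum_{n\geq1}\frac{c_d(n)}{n}\,t^n\Big).
\]
Shen \cite{Shen}, proving a conjecture of Gulbrandsen \cite{Gul}, showed that
\begin{equation}\label{shen}
\chi(K_n(X))=\chi(Y)\cdot n^{2g-1}c_d(n).
\end{equation}
For $d=2,3$, the product formulas of Euler and MacMahon give $\omega_d(n)=n^{d-2}$. Hence $c_d(n)=\sum_{k|n}k^{d-1}$ is positive and of polynomial growth. We show that no formula of this kind exists in dimension $4$ or in high dimension.

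\begin{thm}\label{main}
There is an integer $d_0$ such that the following holds for $d=4$ and for all $d\geq d_0$.
\begin{enumerate}
\item[(1).] The series $Z_d$ has a zero in the disc $|t|<1$. The least modulus $\rho_d$ of a zero satisfies
\[
\rho_4<\frac57,\qquad \rho_d\sim\frac{\log d}{d}\quad(d\to\infty).
\]
\item[(2).] Assume $\chi(Y)\neq0$. Each of the two sequences
\[
\rho_d^{\,n}\cdot\frac{\chi(K_n(X))}{n^{2g-1}},\qquad\qquad \rho_d^{\,n}\cdot n\,\omega_d(n)
\]
is bounded. For some $\epsilon>0$, each of them is greater than $\epsilon$ on an infinite set of $n$ with bounded gaps, and less than $-\epsilon$ on another such set.
\end{enumerate}
\end{thm}

When $d=4$, the theorem concerns solid partitions. MacMahon conjectured that $\omega_4(n)=\binom{n+1}{2}$. This was disproved in \cite{ABMM}, and Knuth \cite{Knuth} found that $\omega_4(15)<0$. Such computations leave room for a corrected product formula. Indeed, Balakrishnan, Govindarajan and Prabhakar \cite[Section 3.1]{BGP} predicted that in every dimension $\omega_d(n)$ is eventually positive and is $O(n^{d-2})$.\footnote{Their dimension of a partition is one less than ours.} Theorem \ref{main} disproves both parts of this prediction. It also excludes every expression for $Z_4$ as a product, convergent on the unit disc, of factors without zeros there. For recent work on the enumeration of partitions, see \cite{GMMR}.

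When $d$ is large, we obtain an asymptotic formula.

\begin{thm}\label{large}
For $d\geq d_0$, the zeros of $Z_d$ of least modulus are two simple zeros $\zeta_d$ and $\bar\zeta_d$, and
\[
d\cdot\zeta_d=\log d-\log\log d+\pi i+o(1)\qquad (d\to\infty).
\]
For fixed $X$ of dimension $d\geq d_0$ there is $\sigma>|\zeta_d|$ such that, as $n\to\infty$,
\[
\chi(K_n(X))=-\chi(Y)\cdot n^{2g-1}\Big(\zeta_d^{-n}+\bar\zeta_d^{-n}+O(\sigma^{-n})\Big).
\]
\end{thm}

The zeros also force the cohomology of Hilbert schemes to be large. Write $b(M)$ for the sum of the Betti numbers of $M$. For a smooth projective surface $S$, G\"ottsche's formula \cite{Got} gives $b(\Hilb^n(S))=e^{O(\sqrt n)}$.

\begin{thm}\label{betti}
\begin{enumerate}
\item[(1).] Let $d=4$ or $d\geq d_0$, and let $M$ be a smooth connected projective variety of dimension $d$. The inequality
\[
\limsup_{n\to\infty}\ b(\Hilb^n(M))^{1/n}\geq \rho_d^{-1}
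\]
holds if $\chi(M)\leq 0$. It also holds if $\chi(M)>0$, except possibly for varieties with one particular Hodge diamond in each dimension.
\item[(2).] In every dimension $d\geq4$ there is a smooth projective variety for which the left hand side exceeds $7/5$.
\end{enumerate}
\end{thm}

Theorem \ref{main} does not cover the finitely many dimensions $5\leq d<d_0$, and we do not compute $d_0$. The case $d=4$ uses one value from the published enumeration of solid partitions. The case of large $d$ uses no numerical input.

\medskip
After reducing Theorem \ref{main} (2) to the existence of a zero, we argue in 2 steps:\\
{\bf Step 1.} Bound $c_d(n)$ under the assumption that $Z_d$ has no zeros in a disc, and check that solid partitions violate the bound.\\
{\bf Step 2.} Use Macaulay's theorem to approximate $Z_d$ on the disc $|t|\leq(\log d)/d$ when $d$ is large, and locate the zeros there.

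Theorem \ref{betti} is proved in the last section. The idea of studying the logarithm of a partition function through its complex zeros goes back to Yang and Lee \cite{YL}.

\section{Zeros and logarithms}
For $x\in\mathbb{N}^d$ we call $|x|=x_1+\cdots+x_d$ its degree. We begin with an explicit bound for $Z_d$. Related estimates by means of corners appear in \cite{Yel}.

\begin{lem}\label{upper}
For $0<R<1$ we have
\[
\log Z_d(R)\leq \frac{R}{(1-R^{1/d})^d}.
\]
In particular $Z_d$ is holomorphic in the unit disc.
\end{lem}

\begin{proof}
A partition $\lambda$ is determined by the set $C$ of its maximal elements. Fix $i$. A line parallel to the $i$-th axis contains at most one element of $C$. So the segments
\[
\{x-ke_i\mid 1\leq k\leq x_i\},\qquad x\in C,
\]
are disjoint subsets of $\lambda\setminus C$, and $\#\lambda\geq\sum_{x\in C}(1+x_i)$. Averaging over $i$ gives
\[
\#\lambda\geq\sum_{x\in C}\Big(1+\frac{|x|}{d}\Big).
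\]
Hence $Z_d(R)\leq\prod_{x\in\mathbb{N}^d}(1+R^{1+|x|/d})$. The lemma follows from $\log(1+s)\leq s$.
\end{proof}

\begin{prop}\label{signs}
Assume that $Z_d$ has a zero in the unit disc. Let $z_1,\dots,z_p$ be the zeros of least modulus $\rho$, listed with multiplicity. Then for some $\sigma>\rho$,
\begin{equation}\label{expansion}
c_d(n)=-\sum_{i=1}^p z_i^{-n}+O(\sigma^{-n}),
\end{equation}
and the conclusion of Theorem \ref{main} (2) holds.
\end{prop}

\begin{proof}
The function
\[
\frac{tZ_d'(t)}{Z_d(t)}-\sum_{i=1}^p\frac{t}{t-z_i}
\]
is holomorphic on a disc of radius greater than $\rho$. This gives (\ref{expansion}). Since $c_d(n)=\sum_{k|n}k\,\omega_d(k)$, M\"obius inversion shows
\[
n\,\omega_d(n)=c_d(n)+O(n\rho^{-n/2}).
\]
In view of (\ref{shen}), it remains to study the real sequence
\[
s(n)=-\sum_{i=1}^p(\rho/z_i)^n,\qquad |s(n)|\leq p.
\]

No $z_i$ is a positive real number, because $Z_d$ has positive coefficients. Average over $N$ consecutive values of $n$ and let $N\to\infty$. Uniformly in the starting point, the average of $s(n)$ tends to $0$. The average of $s(n)^2$ tends to the sum of the squares of the multiplicities of the distinct $z_i$, which is at least $p$. So for large $N$ the average of $|s(n)|\geq s(n)^2/p$ is at least $1/2$, and the positive and negative parts of $s(n)$ both have average greater than $1/5$. Thus any $N$ consecutive integers include one with $s(n)>1/5$ and one with $s(n)<-1/5$.
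\end{proof}

\section{Step 1}
\begin{prop}\label{test}
Let $0<R<1$. If $Z_d$ has no zero in the disc $|t|<R$, then for every $n\geq1$,
\[
|c_d(n)|\leq 2n\cdot R^{-n}\cdot\frac{R}{(1-R^{1/d})^d}.
\]
\end{prop}

\begin{proof}
This is Carath\'eodory's inequality for the function $f=\log Z_d$, which is holomorphic on $|t|<R$ and vanishes at $0$. Put $B=\log Z_d(R)$. The coefficients of $Z_d$ are positive, so $B-\operatorname{Re}f\geq0$. For $r<R$ and $n\geq1$ we have
\[
\frac{c_d(n)}{n}\,r^n=-\frac1\pi\int_0^{2\pi}\big(B-\operatorname{Re}f(re^{i\theta})\big)e^{-in\theta}\,d\theta .
\]
The function in parentheses has mean value $B$, so the right hand side has modulus at most $2B$. Now let $r\to R$ and apply Lemma \ref{upper}.
\end{proof}

The numbers $P_4(k)$ were computed for $k\leq28$ in \cite{Knuth}, for $k\leq 50$ in \cite{MR}, and for $k\leq68$ in \cite{BGP}. Govindarajan's tables extend to $k=72$. The resulting values of $c_4(n)$ are listed in \cite[A277613]{OEIS}, and the last one is
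\begin{equation}\label{value}
c_4(72)=-129\,140\,996\,172\,417\,587 .
\end{equation}

\begin{prop}\label{solid}
The series $Z_4$ has a zero in the disc $|t|<5/7$.
\end{prop}

\begin{proof}
Take $R=5/7$. Since $R<0.92^4$, we have
\[
\frac{R}{(1-R^{1/4})^4}<\frac{5/7}{0.08^4}<17\,500 .
\]
Also $R^{-72}<3.4\cdot10^{10}$. If there were no zero, Proposition \ref{test} would give
\[
|c_4(72)|<144\cdot 17\,500\cdot3.4\cdot10^{10}<8.6\cdot 10^{16}.
\]
This contradicts (\ref{value}).
\end{proof}

Propositions \ref{signs} and \ref{solid} prove Theorem \ref{main} for $d=4$.

\begin{remark}
The existence of a zero in the unit disc follows already from the shorter table in \cite{MR}. For $R=0.96^4$ and $n=47$, the bound of Proposition \ref{test} is less than $7\cdot10^{10}$, whereas $c_4(47)=-228\,194\,585\,696$.
\end{remark}

\section{A combinatoric estimate}
In this section and the next we put
\[
L=\log d,\qquad \tau=L/d .
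\]
The symbols $O$ and $o$ refer to $d\to\infty$ and are uniform in all other parameters.

For $\Sigma\subset\mathbb{N}^d$, let $\partial\Sigma=\{y-e_i\mid y\in\Sigma,\ y_i>0\}$. We use Macaulay's theorem in the following form, due to Bj\"orner, Frankl and Stanley \cite{BFS}. If $\Sigma$ consists of points of degree $j+1$ and $x\geq1$ is real, then
\begin{equation}\label{macaulay}
\#\Sigma=\binom{x+j}{j+1}\quad\Longrightarrow\quad \#\partial\Sigma\geq\binom{x+j-1}{j}.
\end{equation}

\begin{definition}
Let $\Sigma$ be a set of $m$ points of degree $j\geq1$. We put
\[
\phi(\Sigma;t)=\sum t^{\#\Sigma_{j+1}+\#\Sigma_{j+2}+\cdots},
\]
where the sum runs over the eventually empty sequences $\Sigma=\Sigma_j,\Sigma_{j+1},\dots$ in which $\Sigma_i$ consists of points of degree $i$ and $\partial\Sigma_{i+1}\subset\Sigma_i$. If $m\geq 1$, we define real numbers $x\in[1,d]$, $a$ and $\mu$ by
\[
m=\binom{x+j-1}{j},\qquad a=\tau\cdot\frac{x+j}{j+1},\qquad \mu=ma=\tau\binom{x+j}{j+1}.
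\]
Finally we set
\[
(\kappa,\beta)=
\begin{cases}
(3/2,\ 1/6)& \text{if } j=1,\\
(2,\ 1/3)& \text{if } j\geq2 \text{ and } a\leq 2/5,\\
(7/3,\ 2/5)& \text{if } j\geq 2\text{ and } a>2/5.
\end{cases}
\]
\end{definition}

Note that $\mu\geq\tau$, and that $e^{2\beta}<\kappa$ in all three cases.

\begin{prop}\label{tail}
If $d$ is large, then $\phi(\Sigma;\tau)\leq e^{\kappa\mu}$ for every nonempty $\Sigma$.
\end{prop}

\begin{proof}
It suffices to bound, for each $J\geq j$, the sum over the sequences with $\Sigma_{J+1}=\emptyset$. We keep the notation $\phi$ for this sum and use descending induction on $j$. For $j=J$ the sum is $1$.

By (\ref{macaulay}), at most $\mu/\tau$ points $y$ of degree $j+1$ satisfy $\partial\{y\}\subset\Sigma$. Let $x',a',\kappa'$ be the numbers attached to a set of $m'$ such points, so that $x'\leq x$. The induction hypothesis gives
\begin{equation}\label{recursion}
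\phi(\Sigma;\tau)\leq 1+\sum_{1\leq m'\leq\mu/\tau}\frac{(\mu e^{\kappa'a'})^{m'}}{m'!}.
\end{equation}
If $a'\leq\beta$ then $\kappa'=2$. These terms and the constant term contribute at most $\exp(e^{2\beta}\mu)$. For the other terms we prove the following statement.

\smallskip
($\bullet$) If $a'>\beta$, then $\log(m'/\mu)\geq \frac73a'+2$.
\smallskip

Put $\xi=\tau x/(j+1)$ and $\gamma=a'-\tau$. The definitions give
\[
\xi\leq a,\qquad j+1\leq L/\xi,\qquad \tau x'\geq(j+2)\gamma,\qquad a'\leq L/3+\tau .
\]
In particular $\gamma/\xi\leq x'/x\leq1$. Since
\[
\frac{m'}{\mu}=\frac1\tau\prod_{i=0}^{j}\frac{x'+i}{x+i}\geq\frac1\tau\Big(\frac{x'}{x}\Big)^{j+1},
\]
we get
\[
\log(m'/\mu)\geq L-\log L-\eta,\qquad\text{where}\quad
\eta=(j+1)\log\frac\xi\gamma\leq \frac{L}{\xi}\log\frac\xi\gamma\leq\frac{L}{e\gamma}.
\]
If $j=1$, then $\eta=O(\log L)$. If $a'>L/40$, then $\eta=O(1)$. In both cases ($\bullet$) follows from $\frac73a'\leq\frac79L+o(1)$.

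Now let $j\geq2$ and $a'\leq L/40$, so that $\frac73a'<0.06L$. It is enough to show $\eta<0.93L$. If $a>2/5$, then $\gamma>2/5-\tau$ and
\[
\eta\leq\Big(\frac{5}{2e}+o(1)\Big)L<0.93L.
\]
If $a\leq2/5$, then $1/3-\tau<\gamma\leq\xi\leq2/5$ and
\[
\eta\leq\Big(3\log\frac65+o(1)\Big)L<0.6L .
\]
This proves ($\bullet$).

By ($\bullet$) and the inequality $m'!\geq(m'/e)^{m'}$, a term of (\ref{recursion}) with $a'>\beta$ is at most $2^{-m'}$. For such a term we also have $m'\geq x'\geq 3\gamma/\tau\geq 1/(3\tau)$. So these terms add up to at most $2^{1-1/(3\tau)}=o(\tau)$, and
\[
\phi(\Sigma;\tau)\leq\exp(e^{2\beta}\mu)+o(\tau).
\]
Since $e^{\kappa\mu}-\exp(e^{2\beta}\mu)\geq(\kappa-e^{2\beta})\tau$, the induction is complete.
\end{proof}

\section{Step 2}
\begin{lem}\label{approx}
Uniformly for $|w|\leq L$, we have
\[
Z_d(w/d)=1+\frac{we^w}{d}+O\Big(\frac{L^6}{d}\Big).
\]
\end{lem}

\begin{proof}
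Sorting the nonempty partitions by their points of degree $1$, we find
\[
Z_d(t)=1+t\sum_{\Sigma\subset\{e_1,\dots,e_d\}}t^{\#\Sigma}\,\phi(\Sigma;t).
\]
If $\#\Sigma=k$, then $\mu=\tau k(k+1)/2$. So for $|t|\leq\tau$, Proposition \ref{tail} gives
\[
\big|Z_d(t)-1-t(1+t)^d\big|\leq\tau\sum_{k=1}^d\frac{L^k}{k!}\Big(e^{3\tau k(k+1)/4}-1\Big).
\]
For $k\leq L^2$ the last factor is $O(L^5/d)$. As $\tau e^L=L$, these terms contribute $O(L^6/d)$. For $k>L^2$ the summand is at most the $k$-th power of
\[
\frac{eL}{k}\,e^{3\tau(k+1)/4}.
\]
This expression is log-convex in $k$. It is $O(1/L)$ at $k=L^2$ and $O(Ld^{-1/4})$ at $k=d$, so it is less than $1/2$ in between. These terms contribute $O(2^{-L^2})$.

Finally, for $t=w/d$ we have $(1+t)^d=e^w(1+O(L^2/d))$ and $|te^w|\leq L$.
\end{proof}

\begin{lem}\label{location}
For large $d$, the zeros of $w\mapsto Z_d(w/d)$ of least modulus are two simple zeros $w_0$ and $\bar w_0$, with $w_0=L-\log L+\pi i+o(1)$.
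\end{lem}

\begin{proof}
Write $w=L-\log L+v$. By Lemma \ref{approx}, $Z_d(w/d)$ converges to $1+e^v$ uniformly for $v$ in a compact set. By Hurwitz's theorem, it has exactly two zeros in the rectangle
\[
|\operatorname{Re}v|\leq1,\qquad |\operatorname{Im}v|\leq2\pi .
\]
They are simple and conjugate, and they tend to $v=\pm\pi i$. Call them $w_0$ and $\bar w_0$. Note that $|w_0|<L$.

Let $w$ be any zero with $s=|w|\leq L$. Lemma \ref{approx} gives
\begin{equation}\label{realpart}
\operatorname{Re}w=L-\log s+O(L^6/d).
\end{equation}
Hence $L\geq s\geq\operatorname{Re}w\geq L-\log L+o(1)$. It follows that $\log s=\log L+o(1)$ and $\operatorname{Re}v=o(1)$. So if $w\neq w_0,\bar w_0$, then $|\operatorname{Im}w|>2\pi$. On the other hand, (\ref{realpart}) shows
\[
(\operatorname{Im}w)^2=h(s)+o(1),\qquad h(s)=s^2-(L-\log s)^2 .
\]
Thus $h(s)\geq4\pi^2+o(1)$, while $h(|w_0|)=\pi^2+o(1)$. Since $h$ is increasing on $(0,L]$, we conclude that $s>|w_0|$.
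\end{proof}

Theorem \ref{large} and the remaining cases of Theorem \ref{main} now follow from Lemma \ref{location}, Proposition \ref{signs} and (\ref{shen}).

\begin{remark}
Taller rectangles in the proof of Lemma \ref{location} show that the number of zeros of $Z_d$ in $|t|<(\log d)/d$ tends to infinity with $d$.
\end{remark}

\section{The cohomology of Hilbert schemes}
Let $E(M)\in\mathbb{Z}[u,v]$ be the Hodge--Deligne polynomial of $M$, with the signs for which its value at $(1,1)$ is $\chi(M)$. Put
\[
H_M(u,v,t)=\sum_{n\geq0}E(\Hilb^n(M))\,t^n .
\]
We use Cheah's formula \cite{Cheah}, see also \cite{GLM}. There is a series $\Omega=\sum_{n\geq1}\Omega_n(u,v)t^n$ with polynomial coefficients, depending only on $d$, such that for every smooth projective $M$ of dimension $d$,
\begin{equation}\label{cheah}
\log H_M=\sum_{k\geq1}\frac1k\,\big(E(M)\cdot\Omega\big)(u^k,v^k,t^k),\qquad \Omega_n(1,1)=\omega_d(n).
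\end{equation}
Writing $\boldsymbol\mu$ for the M\"obius function, we can invert this as
\begin{equation}\label{inverse}
E(M)\cdot\Omega=\sum_{k\geq1}\frac{\boldsymbol\mu(k)}{k}\log H_M(u^k,v^k,t^k).
\end{equation}
As $\dim\Hilb^n(M)=O(n^2)$, the coefficients of $t^n$ in all these series have degree $O(n^2)$ in $u,v$.

From now on $d=4$ or $d\geq d_0$, and $\rho=\rho_d$. We call a smooth connected projective variety $M$ of dimension $d$ \textit{exceptional} if
\[
\limsup_{n\to\infty}\ b(\Hilb^n(M))^{1/n}<\rho^{-1}.
\]
For each $M$ we fix an operator $D_M=(u\partial_u)^\alpha(v\partial_v)^{\alpha'}$ of least order $\ell=\alpha+\alpha'$ such that $\delta_M=(D_ME(M))(1,1)\neq0$.

\begin{lem}\label{nonpositive}
If $\chi(M)\leq0$, then $M$ is not exceptional.
\end{lem}

\begin{proof}
If $\chi(M)<0$, then $H_M(1,1,t)=Z_d(t)^{\chi(M)}$ has a pole of modulus $\rho$, and the claim follows. If $\chi(M)=0$, then $\ell\geq1$, and $\log H_M$ vanishes to order $\ell$ at $u=v=1$. So (\ref{cheah}) gives
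\[
\big(D_ME(\Hilb^n(M))\big)(1,1)=\delta_M\sum_{k|n}k^{\ell-1}\omega_d(n/k).
\]
The left hand side is $O\big(n^{2\ell}\,b(\Hilb^n(M))\big)$. By Theorem \ref{main} (2), the right hand side has modulus at least a positive constant times $\rho^{-n}/n$ for infinitely many $n$.
\end{proof}

\begin{lem}\label{unique}
Any two exceptional varieties of dimension $d$ have the same Hodge numbers.
\end{lem}

\begin{proof}
Let $M_1,M_2$ be exceptional, and write $E_i=E(M_i)$ and $H_i=H_{M_i}$. Let $\mathbb{T}$ be the torus $|u|=|v|=1$. There is $R\in(\rho,1)$ such that both $H_i$ converge uniformly on $\mathbb{T}\times\{|t|\leq R\}$.

First we show that $H_1$ vanishes somewhere on $\mathbb{T}\times\{|t|<R\}$. Suppose it does not, and choose $\rho<R'<R$. By (\ref{inverse}) and Cauchy's estimates, the polynomial $E_1\Omega_n$ is $O(nR'^{-n})$ on $\mathbb{T}$. The same bound then holds for its coefficients. Its degree is $O(n^2)$, so for some constant $C$,
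\[
\delta_{M_1}\cdot\omega_d(n)=\big(D_{M_1}(E_1\Omega_n)\big)(1,1)=O(n^CR'^{-n}).
\]
This contradicts Theorem \ref{main} (2).

Let $s\in(0,R)$ be the least value of $|t|$ at a zero of $H_1H_2$ over $\mathbb{T}$, and put $R''=\min(R,\sqrt s)>s$. The terms with $k\geq2$ in (\ref{inverse}) have a holomorphic sum on $|t|<R''$. Since $E_2\cdot E_1\Omega=E_1\cdot E_2\Omega$, the function
\[
E_2\,\frac{\partial_tH_1}{H_1}-E_1\,\frac{\partial_tH_2}{H_2}
\]
is holomorphic on $|t|<R''$ for every $(u,v)\in\mathbb{T}$. At a zero of $H_1H_2$ in this disc, the vanishing of the residue reads
\begin{equation}\label{residue}
p_1E_2(u,v)=p_2E_1(u,v),
\end{equation}
where $p_i$ is the order of vanishing of $H_i$ in $t$.

By Rouch\'e's theorem, such a zero exists for all $(u,v)$ in a nonempty open subset of $\mathbb{T}$. There are only countably many pairs $(p_1,p_2)\neq(0,0)$, and the zero set of a nonzero polynomial has measure zero in $\mathbb{T}$. So one of the relations (\ref{residue}) holds identically. Both $E_i$ have constant term $1$, and therefore $E_1=E_2$.
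\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
Part (1) is the content of Lemmas \ref{nonpositive} and \ref{unique}.

For (2), take $M=A\times\mathbb{P}^r$, where $A$ is an abelian fourfold and $r\geq0$. The torus $T=(\mathbb{C}^*)^r$ acts on $\Hilb^n(M)$. Let $y\in\mathbb{P}^r$ be a fixed point. Consider the $T$-fixed subschemes $W$ which are supported on $A\times\{y\}$ and for which $T$ acts trivially on $H^0(\mathcal{O}_W)$. They form an open and closed subset of the fixed locus. The affine coordinates at $y$ have nonzero weights, so this subset is $\Hilb^n(A\times\{y\})$. Passing to the fixed locus of a torus does not increase the total Betti number \cite{AP}. Hence
\[
b(\Hilb^n(M))\geq b(\Hilb^n(A)).
\]
We conclude by applying (1) to $A$, since $\chi(A)=0$ and $\rho_4^{-1}>7/5$.
\end{proof}

\end{document}
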